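\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}_c}
\newcommand{\lec}{\lesssim}
\newcommand{\LR}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A Short Proof of Asymptotic Stability and Completeness in the
Energy Space for Small Solitary Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns a theorem of Gustafson, Nakanishi and Tsai \cite{GNT} on
nonlinear Schr\"odinger equations whose linear part has a single bound state.
It says that a solution which is small in $H^1$ is the sum of a solitary wave
whose amplitude converges and a dispersive wave which scatters. Our aim is a
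shorter, self-contained proof. In one borderline Hartree case an estimate of
\cite{GNT} fails, and there we need a stronger form of their Strichartz
hypothesis; see the Remarks at the end of this section.

We first recall some history. For localized data, small solitary waves were
shown to be asymptotically stable by Soffer and Weinstein \cite{SW} and by
Pillet and Wayne \cite{PW}. The localization was removed in \cite{GNT}, by
combining the endpoint Strichartz estimate \cite{KT} with a time-dependent
orthogonality condition of the kind used by Buslaev and Perelman \cite{BP}.
The method has since been carried over to magnetic potentials \cite{Koo} and,
for smooth potentials and nonlinearities, to several eigenvalues
\cite{CM1,CM2}.

The equation is
\begin{equation}\label{NLS}
 i\partial_t\psi=H\psi+g(\psi),\qquad H=-\Delta+V,\qquad
 \psi(0)=\psi_0\in H^1(\R^3).
\end{equation}
We write $(a,b)=\int\bar ab\,dx$ and $\LR{a,b}=\Re(a,b)$. Derivatives with
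respect to complex variables are always real derivatives, and $D_1,D_2$ are the
partial derivatives in $\Re z,\Im z$.

Let $e_0<0$ be the eigenvalue of $H$ and $\phi_0$ its positive normalized
eigenfunction. A family of nonlinear bound states $Q=Q[z]$, with real
frequencies $E=E[z]$, bifurcates from it. For small $z\in\C$ they solve
\begin{equation}\label{Qeq}
 HQ+g(Q)=EQ,\qquad (\phi_0,Q)=z
\end{equation}
(Lemma \ref{lemQ}). As in \cite{GNT}, the dispersive wave is required to lie in
\[
 \Hc[z]=\{\eta\in L^2:\LR{i\eta,D_1Q[z]}=\LR{i\eta,D_2Q[z]}=0\}.
\]

To state the hypotheses, fix one of the two dual pairs
\[
 (S,S')=(L^6,L^{6/5})\qquad\text{or}\qquad (S,S')=(L^{6,2},L^{6/5,2}),
\]
the second consisting of Lorentz spaces. In both cases $H^1\subset S\subset L^6$
and $L^{6/5}\subset S'\subset H^{-1}$. Let $W^1S$ be the space of $u$ with
$u,\nabla u\in S$, define $W^1S'$ likewise, and put
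\[
 X=L^\infty_tH^1\cap L^2_tW^1S .
\]

\medskip
{\bf Assumption 1}: The potential $V\in L^2+L^\infty$ is real, and its negative
part satisfies $\|V_-\|_{(L^2+L^\infty)(|x|>R)}\to0$ as $R\to\infty$. The only
eigenvalue of $H$ is $e_0<0$, and it is simple. With $P_d=\phi_0(\phi_0,\cdot)$
and $P_c=1-P_d$,
\begin{equation}\label{Str}
 \|e^{-itH}P_c\phi\|_X\lec\|\phi\|_{H^1},\qquad
 \Big\|\int_{-\infty}^te^{-i(t-s)H}P_cF(s)\,ds\Big\|_X\lec\|F\|_{L^2_tW^1S'}.
\end{equation}

{\bf Assumption 2}: The nonlinearity is a term of type (a), a term of type (b),
or a sum of the two.

(a) $g:\C\to\C$ satisfies $g(e^{i\alpha}\zeta)=e^{i\alpha}g(\zeta)$. On $\R$ it
is real and twice differentiable, with $g(0)=g'(0)=0$ and
$|g''(s)|\lec|s|^{1/3}+|s|^3$.

(b) $g(\psi)=(\Phi*|\psi|^2)\psi$ with $\Phi$ real and even. Here
$\Phi\in L^1+L^{3/2}$ if $S=L^6$, and $\Phi\in L^1+L^{3/2,\infty}$ if
$S=L^{6,2}$.

\medskip
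Evenness of $\Phi$ is implicit in \cite{GNT}, where $g$ is the gradient of a
functional. By a solution we mean one in the Strichartz class
$C_tH^1\cap L^2_{t,\mathrm{loc}}W^1S$.

\begin{theorem}[Asymptotic stability and completeness]\label{thm}
Under Assumptions 1 and 2, if $\|\psi_0\|_{H^1}$ is small enough, then
\eqref{NLS} has a unique solution, and it is global. There is exactly one way
to write
\[
 \psi(t)=Q[z(t)]+\eta(t),\qquad \eta(t)\in\Hc[z(t)],
\]
with $z(t)$ small. The function $z$ is differentiable, and
\begin{equation}\label{main}
 \|\eta\|_X+\|z\|_{L^\infty_t}\lec\|\psi_0\|_{H^1},\qquad
 \|\dot z+iE[z]z\|_{L^1_t\cap L^\infty_t}\lec\|\psi_0\|_{H^1}^2 .
\end{equation}
As $t\to\infty$,
\[
 |z(t)|\to m_\infty,\qquad \|\eta(t)-e^{-itH}\eta_+\|_{H^1}\to0
\]
for some $\eta_+\in H^1\cap\operatorname{Ran}P_c$ and some $m_\infty\ge0$ with
$\big|m_\infty-|z(0)|\big|\lec\|\psi_0\|_{H^1}^2$.
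\end{theorem}

These are all the conclusions of the main result of \cite{GNT}, their
Theorem~1.1 (we follow the numbering of the arXiv version). We keep their two
basic ideas: the endpoint estimate, and the cancellation which makes
$\dot z+iEz$ quadratic in $\eta$. The rest of the argument is shortened in three
ways.

1. {\it No modulation equations are derived.} We obtain $z$ as the fixed point
of a contraction built from a functional $\Pi[z]$ with kernel $\Hc[z]$. The
usual error bound for a contraction, together with gauge covariance, gives
\[
 |\dot z+iEz|\le2\,|\Pi[z](\dot\psi+iE\psi)|.
\]
The same functional controls $P_d\eta$. So we also dispense with the operator
$R[z]:\Hc[0]\to\Hc[z]$ used in \cite{GNT,CM1,CM2}.

2. {\it There is only one nonlinear estimate.} A bound on $g''$, common to
pointwise and Hartree terms, yields the local theory, the bound on the forcing
term and the quadratic bound.

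3. {\it No Agmon estimates are needed.} In \cite{GNT} the bound states are
constructed in $H^2$, and weighted energy estimates are then proved for
$\phi_0$, for $Q-z\phi_0$ and for two of its $z$-derivatives. Here the Fredholm
alternative inverts $H-e_0$ on a weighted space. One fixed point equation then
gives existence, regularity and decay together.

Some of these ingredients have precedents. That the Fredholm property implies
decay is a principle developed by Rabier \cite{R1,R2}. For smooth $V$ and $g$,
Cuccagna and Maeda \cite{CM1} construct bound states in weighted spaces and
treat $z$ as a gauge covariant function of $\psi$. The elementary way in which
we show $P_d\eta\to0$ is used for other discrete modes in \cite{CM2}.

\medskip\noindent
{\bf Remarks:}
For $S=L^6$, Assumption 1 is contained in that of \cite{GNT}, which asks in
addition for an $L^2_tL^{6,2}$ bound. Thus we recover their theorem in full for
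all pointwise nonlinearities, all $\Phi\in L^1+L^{3/2}$, and their sums.

For the remaining kernels in $L^1+L^{3/2,\infty}$, such as $|x|^{-2}$, we use
\eqref{Str} with $S=L^{6,2}$. This is more than \cite{GNT} assume, since they
measure $F$ in $L^2_tW^{1,6/5}$. In this case we therefore fall short of their
statement as printed, and we do not know whether that statement is true. Their
proof of it rests on the last inequality of their Section~3.1,
\[
 \|g(Q+\eta)-g(Q)\|_{W^{1,6/5}}
 \lec\|\eta\|_{W^{1,6}}(\|\eta\|_{H^1}+\|Q\|_{H^1})^2,
\]
which is false for $\Phi=|x|^{-2}$. Indeed, let $Q\ne0$ be real and let
$\eta=i\varepsilon(1+|x|^2)^{-1/4}\chi(x/R)$, where $\chi\ge0$ is a cutoff equal
to $1$ on the unit ball and $\varepsilon$ is so small that $\|\eta\|_{H^1}\le1$.
For $1<|x|<R$,
\[
 \Im\big(g(Q+\eta)-g(Q)\big)\ge(\Phi*Q^2)\Im\eta\gtrsim\varepsilon|x|^{-5/2}.
\]
The left side of the inequality is therefore
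$\gtrsim\varepsilon(\log R)^{5/6}$, whereas even
$\|\eta\|_{W^{1,6}\cap L^{6,2}}$ is $\lec\varepsilon(\log R)^{1/2}$.

The stronger hypothesis does hold for the potentials for which \cite{GNT}
verify theirs: $|V|\lec(1+|x|)^{-\beta}$ with $\beta>3$, zero being neither an
eigenvalue nor a resonance. For these, the dispersive estimate \cite{GS} and
\cite[Theorem~10.1]{KT} give the Lorentz estimates without derivatives. The norm
equivalence by which \cite{GNT} add a derivative passes to Lorentz spaces by
real interpolation.

\section{Preliminaries}

This section contains two lemmas, one on the bound states and one on the
decomposition. Let
\[
 Y=\{u:(1+|x|^2)u\in H^2\}\subset H^1\cap W^1S\cap W^1S'.
\]

\begin{lemma}[Nonlinear bound states]\label{lemQ}
We have $\phi_0\in Y$. On a disc around $0\in\C$ there are a twice
differentiable map $z\mapsto Q[z]\in Y$ and a differentiable map
$z\mapsto E[z]\in\R$ which solve \eqref{Qeq} and satisfy
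$Q[e^{i\alpha}z]=e^{i\alpha}Q[z]$, $E[z]=E[|z|]$ and
\begin{equation}\label{Qest}
 \|D^k(Q[z]-z\phi_0)\|_Y\lec|z|^{7/3-k}\quad(k=0,1,2),\qquad
 |E[z]-e_0|\lec|z|^{4/3}.
\end{equation}
There are no other solutions of \eqref{Qeq} with $Q\neq0$ and
$\|Q\|_{H^2}+|E-e_0|$ small.
\end{lemma}

The proof is in the Appendix. Differentiating the covariance relation in
$\alpha$ gives
\begin{equation}\label{gauge}
 DQ[z]\,iz=iQ[z].
\end{equation}
For $f\in H^{-1}$ or $f\in S$, define
\[
 \Pi[z]f=\LR{if,D_2Q[z]}-i\LR{if,D_1Q[z]}.
\]
Then $\Hc[z]=L^2\cap\ker\Pi[z]$ and $\Pi[0]f=(\phi_0,f)$. By \eqref{Qest},
$\Pi[z]$ has a bounded derivative in $z$ as a functional on either space. In
particular,
\begin{equation}\label{disc}
 |(\phi_0,\eta)|=|(\Pi[0]-\Pi[z])\eta|\lec|z|\,\|\eta\|_S
 \qquad\text{for }\eta\in\Hc[z]\cap S .
\end{equation}

\begin{lemma}[Decomposition]\label{lemz}
There are $\delta,\delta'>0$ such that, for $\|\psi\|_{H^{-1}}<\delta'$, the
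equation $\Pi[z](\psi-Q[z])=0$ has exactly one solution $z=z(\psi)$ with
$|z|\le\delta$. It satisfies $|z|\le2|(\phi_0,\psi)|$. The map
$\psi\mapsto z(\psi)$ is Lipschitz and differentiable for the $H^{-1}$ norm, and
\begin{equation}\label{Dz}
 Dz(\psi)\,i\psi=iz,\qquad |Dz(\psi)f|\le2\,|\Pi[z]f| .
\end{equation}
\end{lemma}

\begin{proof}
Put $A(z,\psi)=\Pi[z](\psi-Q[z])$. Since $(\phi_0,DQ[z]w)=w$ for $w\in\C$,
\[
 w+D_zA\,w=(D\Pi[z]w)(\psi-Q[z])-(\Pi[z]-\Pi[0])DQ[z]w .
\]
The right side is $O(|z|+\|\psi\|_{H^{-1}})|w|$. Choose $\delta$, and then
$\delta'$, so that it is at most $|w|/2$ and so that
$|A(0,\psi)|=|(\phi_0,\psi)|\le\delta/2$. Then $z\mapsto z+A(z,\psi)$ is a
contraction of the disc $|z|\le\delta$ with constant $1/2$. Its fixed point
obeys
\[
 |z(\psi)-\zeta|\le2|A(\zeta,\psi)|\qquad\text{for all }|\zeta|\le\delta .
\]
The choice $\zeta=0$ bounds $z=z(\psi)$. The choice $\zeta=z$, with $\psi+f$ in
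place of $\psi$, shows that $h=z(\psi+f)-z$ satisfies $|h|\le2|\Pi[z]f|$. Hence
$z(\cdot)$ is Lipschitz, and
\[
 0=A(z+h,\psi)+\Pi[z+h]f=D_zA\,h+\Pi[z]f+o(\|f\|_{H^{-1}}).
\]
As $D_zA$ is invertible, $z(\cdot)$ is differentiable, and the inequality in
\eqref{Dz} follows. Finally, covariance of $Q$ gives
$\ker\Pi[e^{i\alpha}z]=e^{i\alpha}\ker\Pi[z]$, so
$z(e^{i\alpha}\psi)=e^{i\alpha}z(\psi)$ by uniqueness. Differentiating at
$\alpha=0$ gives the identity in \eqref{Dz}.
\end{proof}

\section{Asymptotic stability and completeness}

We prove the nonlinear estimate in Subsection \ref{secN} and Theorem \ref{thm}
in Subsection \ref{secP}.

\subsection{The estimate on the nonlinearity}\label{secN}

From now on $g'$ and $g''$ are the real derivatives of $g$. In case (a), $g$ is
the gradient on $\R^2$ of $\zeta\mapsto\int_0^{|\zeta|}g(s)\,ds$. It is twice
differentiable everywhere, and
\begin{equation}\label{ptw}
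 |g^{(k)}(\zeta)|\lec|\zeta|^{7/3-k}+|\zeta|^{5-k},\qquad k=0,1,2.
\end{equation}
In case (b),
\begin{equation}\label{har}
 g''(u)[a,b]=2(\Phi*\Re\bar ua)\,b+2(\Phi*\Re\bar ab)\,u+2(\Phi*\Re\bar ub)\,a .
\end{equation}
In both cases $\LR{g''(u)[a,b],c}$ is symmetric in $a,b,c$. In (a) it is the
integral of a third derivative, and in (b) the symmetry holds because $\Phi$ is
even.

\begin{lemma}\label{lemg}
If $\|u\|_{H^1}\le1$, then
$\|g''(u)[a,b]\|_{S'}\lec\|u\|_{H^1}^{1/3}\|a\|_S\|b\|_{L^2\cap L^6}$.
\end{lemma}

\begin{proof}
In case (a), use \eqref{ptw} and H\"older's inequality:
\[
 \big\||u|^{1/3}ab\big\|_{6/5}\le\|u\|_2^{1/3}\|a\|_6\|b\|_2,\qquad
 \big\||u|^3ab\big\|_{6/5}\le\|u\|_6^3\|a\|_6\|b\|_6 .
\]
In case (b) with $\Phi\in L^1$, Young's inequality bounds each term of
\eqref{har} in $L^{6/5}$ by a multiple of $\|u\|_6\|a\|_6\|b\|_2$. Now let
$\Phi\in B$, where $B=L^{3/2}$ if $S=L^6$ and $B=L^{3/2,\infty}$ if $S=L^{6,2}$.
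The Young and H\"older inequalities in Lorentz spaces \cite{O} give
\[
 B*L^{3/2}\subset L^3,\qquad B*L^1\subset B,\qquad B\cdot S\subset S'.
\]
The first inclusion bounds the first two terms of \eqref{har} in $L^{6/5}$ by a
multiple of $\|u\|_2\|a\|_6\|b\|_2$. The other two bound the third term in $S'$
by a multiple of $\|u\|_2\|b\|_2\|a\|_S$.
\end{proof}

Everything else follows by integrating $g''$. Let
$\|u\|_{H^1},\|v\|_{H^1}\le M\le1$ and $h=u-v$. Since
$g'(u)a=\int_0^1g''(su)[a,u]\,ds$, the operator $g'(u)$ is symmetric for
$\LR{\cdot,\cdot}$, and its norm from $S$ to $S'$ is $O(M^{4/3})$. Hence
\begin{equation}\label{N0}
 \|g(u)-g(v)\|_{S'}\lec M^{4/3}\|h\|_S .
\end{equation}
If also $u,v\in W^1S$, then
$\nabla(g(u)-g(v))=g'(u)\nabla h+\int_0^1g''(v+sh)[h,\nabla v]\,ds$, so
\begin{equation}\label{N1}
 \|g(u)-g(v)\|_{W^1S'}\lec
 M^{4/3}\|h\|_{W^1S}+M^{1/3}\|h\|_S\|\nabla v\|_{L^2\cap L^6}.
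\end{equation}
Lastly, Taylor's formula and symmetry give, for $f\in H^1$,
\begin{equation}\label{N2}
\begin{split}
 |\LR{g(u)-g(v)-g'(v)h,f}|
 &=\Big|\int_0^1(1-s)\LR{g''(v+sh)[h,f],h}\,ds\Big|\\
 &\lec\|h\|_S^2\|f\|_{H^1}.
\end{split}
\end{equation}

\subsection{Proof of the theorem}\label{secP}

We treat $t\ge0$. Complex conjugation reverses time in \eqref{Str}, so the same
argument applies to $t\le0$.

\medskip\noindent{\bf (I) Local solutions.}
The group $e^{-itH}$ is bounded and strongly continuous on $H^1$, the form
domain of $H$. So \eqref{Str} implies, for every bounded interval $I$,
\begin{equation}\label{dual}
 \Big\|\int_Ie^{isH}P_cF(s)\,ds\Big\|_{H^1}\lec\|F\|_{L^2(I;W^1S')} .
\end{equation}
By \eqref{Str} and \eqref{dual}, the solution of $i\dot u=Hu+F$ on
$I=[t_0,t_1]$ is continuous in $H^1$ and obeys
\begin{equation}\label{lin}
 \|P_cu\|_{X(I)}\lec\|u(t_0)\|_{H^1}+\|F\|_{L^2(I;W^1S')} .
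\end{equation}
If $|I|\le1$ we may drop $P_c$ here, because $P_d$ maps $S'$ boundedly into $Y$.
For such $I$, and for $\|u\|_{X(I)},\|v\|_{X(I)}\le M\le1$, estimate \eqref{N1}
gives
\[
 \|g(u)-g(v)\|_{L^2(I;W^1S')}\lec M^{4/3}\|u-v\|_{X(I)} ,
\]
where in the last term of \eqref{N1} we put $h$ in $L^\infty_t$ and $\nabla v$
in $L^2_t$. The Duhamel map is therefore a contraction on a small ball. Small
data at time $t_0$ yield a solution on $[t_0,t_0+1]$ with
$\|\psi\|_X\le C_1\|\psi(t_0)\|_{H^1}$, where $C_1\geq1$. The same estimate gives
uniqueness, since any solution with these data is small in $X$ on a short
enough interval.

\medskip\noindent{\bf (II) The solitary wave.}
Let $\psi$ be a solution on $[0,T]$ with $\|\psi\|_{L^\infty_tH^1}\le M$, where
$M$ is small. The implicit constants below do not depend on $T$ or $M$. By
\eqref{N0}, $\psi\in C^1([0,T];H^{-1})$. Lemma \ref{lemz} provides the unique
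decomposition $\psi=Q[z]+\eta$, with $z(t)=z(\psi(t))$ Lipschitz and
differentiable, and
\[
 |z(t)|+\|Q[z(t)]\|_Y+\|\eta(t)\|_{H^1}\lec\|\psi(t)\|_{H^1}.
\]
Write $Q=Q[z]$, $E=E[z]$ and $\gamma=\dot z+iEz$. By \eqref{Dz},
$\gamma=Dz(\psi)(\dot\psi+iE\psi)$, and hence
\[
 |\gamma|\le2|\Pi[z](\dot\psi+iE\psi)|
 \le2\sum_{j=1,2}|\LR{(H-E)\psi+g(\psi),D_jQ}| .
\]
In terms of the symmetric operator $L=H-E+g'(Q)$, equation \eqref{Qeq} and its
derivative give
\[
 (H-E)\psi+g(\psi)=L\eta+\big(g(\psi)-g(Q)-g'(Q)\eta\big),\qquad
 LD_jQ=(D_jE)Q.
\]
By \eqref{gauge}, $\LR{\eta,Q}=\LR{i\eta,DQ\,iz}=0$, so $\LR{L\eta,D_jQ}=0$. Only
the Taylor remainder is left, and \eqref{N2} yields
\begin{equation}\label{quad}
 |\gamma|\lec\|\eta\|_S^2 .
\end{equation}

\medskip\noindent{\bf (III) The dispersive wave.}
By \eqref{Qeq} and \eqref{gauge},
\[
 i\dot\eta=H\eta+F,\qquad F=g(\psi)-g(Q)-iDQ\,\gamma .
\]
From \eqref{N1} with $v=Q$, and from \eqref{quad},
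\begin{equation}\label{F}
 \|F\|_{W^1S'}\lec M\|\eta\|_{W^1S}.
\end{equation}
Estimating $P_c\eta$ by \eqref{lin} and $P_d\eta$ by \eqref{disc}, we obtain on
$[0,T]$
\[
 \|\eta\|_X\lec\|\psi_0\|_{H^1}+M\|\eta\|_X .
\]
The norm $\|\eta\|_X$ is finite. Fix $M$ so small that the last term can be
absorbed. Then $\|\eta\|_X\lec\|\psi_0\|_{H^1}$, and \eqref{quad} gives
$\|\gamma\|_{L^1_t\cap L^\infty_t}\lec\|\psi_0\|_{H^1}^2$. Moreover,
\begin{equation}\label{mod}
 \big||z(t)|-|z(s)|\big|\le\int_s^t|\gamma|\,d\tau\qquad(s\le t),
\end{equation}
because the derivative of $z\exp(i\int_0^tE\,d\tau)$ has modulus $|\gamma|$. This
proves \eqref{main} on $[0,T]$. In particular
$\|\psi\|_{L^\infty_tH^1}\le C_0\|\psi_0\|_{H^1}$ there, with $C_0\ge1$
independent of $T$.

Now let $C_0\|\psi_0\|_{H^1}$ be small enough for (I), and at most $M/C_1$. If
the last bound holds on $[0,n]$, then (I) extends $\psi$ to $[0,n+1]$ with $H^1$
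norm at most $M$, so the bound holds on $[0,n+1]$. By induction from $n=0$, the
solution is global and \eqref{main} holds on $[0,\infty)$.

\medskip\noindent{\bf (IV) The limits.}
By \eqref{mod}, $|z(t)|$ has a limit $m_\infty$ within
$\|\gamma\|_{L^1_t}\lec\|\psi_0\|_{H^1}^2$ of $|z(0)|$. By \eqref{F} and
\eqref{dual},
\[
 e^{itH}P_c\eta(t)=P_c\eta(0)-i\int_0^te^{isH}P_cF(s)\,ds
\]
converges in $H^1$ to some $\eta_+\in\operatorname{Ran}P_c$. The function
$(\phi_0,\eta)=(\phi_0,\psi)-z$ is square integrable in time and has a bounded
derivative, so it tends to $0$. Thus $P_d\eta(t)\to0$ in $H^1$, and
$\|\eta(t)-e^{-itH}\eta_+\|_{H^1}\to0$. \qed

\section{Appendix: nonlinear bound states}

Here we prove Lemma \ref{lemQ}. Let $\rho=1+|x|^2$, so that $Y=\rho^{-1}H^2$,
and let $Z=\rho^{-1}L^2$. The subscript $\perp$ marks the subspace on which
$(\phi_0,\cdot)$ vanishes.

\medskip\noindent{\bf The linear part.}
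With $V_+=V+V_-$,
\[
 \rho(H-e_0)\rho^{-1}=(-\Delta+V_+-e_0)
 -\big(V_-+2\rho\nabla(\rho^{-1})\cdot\nabla+\rho\Delta(\rho^{-1})\big).
\]
The first operator on the right is invertible from $H^2$ to $L^2$, since
$e_0<0$. The second is compact by Rellich's theorem, since its coefficients
vanish at infinity ($V_-$ does so in the sense of Assumption 1). Hence
$H-e_0:Y\to Z$ is Fredholm of index zero. Its kernel lies in $\C\phi_0$, and its
range lies in $Z_\perp$, which has codimension one. Index zero forces equality
in both inclusions. So $\phi_0\in Y$, and there is a bounded inverse
$T=(H-e_0)^{-1}:Z_\perp\to Y_\perp$.

\medskip\noindent{\bf The nonlinear part.}
The map $g:Y\to Z$ is twice differentiable, and
\begin{equation}\label{gY}
 \|g^{(k)}(u)\|\lec\|u\|_Y^{7/3-k}\qquad(k=0,1,2,\ \ \|u\|_Y\le1).
\end{equation}
In case (b), $g$ comes from a bounded real-trilinear map, because
$\Phi\in L^1+L^\infty$ and $Y\cdot Y\subset L^1\cap L^\infty$. In case (a), the
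bounds follow from \eqref{ptw} and $|u|\lec\rho^{-1}\|u\|_Y$. For
differentiability of $g'$, write
\[
 |g'(u+h)b-g'(u)b-g''(u)[h,b]|\le\omega_h\,|h|\,|b| ,
\]
where $\omega_h(x)$ is uniformly bounded and tends to $0$ pointwise as
$\|h\|_Y\to0$. The $Z$ norm of the right side is
$\lec\|\rho^{-1}\omega_h\|_2\|h\|_Y\|b\|_Y$, and $\|\rho^{-1}\omega_h\|_2\to0$ by
dominated convergence.

\medskip\noindent{\bf The fixed point.}
For $u\in Y$ with $(\phi_0,u)\ne0$, set
\[
 \lambda(u)=\frac{(\phi_0,g(u))}{(\phi_0,u)},\qquad
 K(u)=T\big(\lambda(u)u-g(u)\big).
\]
The argument of $T$ lies in $Z_\perp$ by the choice of $\lambda$. For $z\ne0$
and $Q\in Y$, equation \eqref{Qeq} is equivalent to
\[
 Q=z\phi_0+K(Q),\qquad E=e_0+\lambda(Q).
\]
Let $z\neq0$ be small and $u=z\phi_0+q$, with $q\in Y_\perp$ and
$\|q\|_Y\le|z|$. Then $\|u\|_Y\lec|z|=|(\phi_0,u)|$, so \eqref{gY} and the
product rule give
\[
 |\lambda(u)|\lec|z|^{4/3},\qquad \|D^kK(u)\|\lec|z|^{7/3-k}\quad(k=0,1,2).
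\]
Thus $q\mapsto K(z\phi_0+q)$ is a contraction of this ball. Its fixed point
defines $Q[z]$ and $E[z]$, and has norm $O(|z|^{7/3})$. By the implicit function
theorem $Q$ is $C^1$ for $z\ne0$, with
\[
 DQ\,w=(1-DK(Q))^{-1}(w\phi_0).
\]
The right side is differentiable in $z$, and
\[
 D^2Q[w,w']=(1-DK(Q))^{-1}D^2K(Q)[DQ\,w,DQ\,w'] .
\]
These formulas give \eqref{Qest} for $z\ne0$. Put $Q[0]=0$ and $E[0]=e_0$. Then
\eqref{Qest} shows that the required derivatives also exist at $z=0$, where
$DQ\,w=w\phi_0$, $D^2Q=0$ and $DE=0$. Gauge covariance follows from uniqueness of
the fixed point. The frequency is real, since
$E\|Q\|_2^2=(Q,HQ)+(Q,g(Q))\in\R$.

For the last assertion of the lemma, note that the bounds on $T$, $g$ and $g'$
also hold with $H^2,L^2$ in place of $Y,Z$. So our map is also a contraction of
the ball $\|q\|_{H^2}\le|z|$ in $H^2_\perp$. Let $Q=z\phi_0+q\neq0$ solve
\eqref{Qeq} with $\|Q\|_{H^2}+|E-e_0|$ small. Then
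$q=T((E-e_0)q-P_cg(Q))$, which gives $\|q\|_{H^2}\lec\|Q\|_{H^2}^{7/3}$ and hence
$\|q\|_{H^2}\lec|z|^{7/3}$. Therefore $z\neq0$, and both $q$ and $Q[z]-z\phi_0$
are fixed points in that ball. They must coincide. \qed

\end{document}
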